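# Optimal bounds on memory and irreversibility in the densification of amorphous glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We report on rigorous limits to the change that a heat or pressure treatment can leave in a glass. The glass is modeled as independent regions, each hopping over an arbitrary landscape of wells and barriers. The initial state is arbitrary, and irreversible reconstructions are allowed. The change that remains after a time $t$ is bounded by two terms, proportional to $(t^*/t)^{1/2}$ and $(\gamma t^*)^{1/2}$. Here $t^*$ is the Arrhenius-equivalent duration of the treatment, and $\gamma$ is a rate of spontaneous aging of the untreated glass, bounded by its entropy production. The first term enforces the slow spring-back, and the second limits permanent densification. The bound holds beyond linear response and depends on neither the number of wells nor the barrier heights, only on the spread of well depths within a basin. A thermal ratchet shows that both exponents are optimal. Consequences for amorphous indium-oxide films are discussed.

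## Introduction

A glass that has been compressed usually keeps part of the added density and slowly gives back the rest [1–3]. Ovadyahu found the same behavior in amorphous indium-oxide (In$_x$O) films after mild heating, using the resistance and optical gap to follow it in real time [4,5]. The recovered fraction decreased with the duration of the treatment.

These findings were interpreted in [4] with a heuristic picture. Two-state systems of a "spongy" type (S) are reversibly repopulated by heat or pressure, and occasionally reconstruct into a dense type (D). Two conjectures were drawn from it. The first is that the spring-back is generic to glasses. The second is that the limit of elasticity depends on how long the treatment lasts, and not only on its strength.

The usual descriptions of such effects assume independent activated processes [6], linear response [7,8], or a material time [9]. They cannot tell whether the conjectures hold for a general landscape. General response inequalities [10] apply at any amplitude, but the bounds they give do not decrease with the time since the treatment.

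The closest general results concern metastable states. Liu *et al.* [11] characterized slowly evolving states of Markov chains by their entropy production. Bergamaschi, Chen and Vazirani [12] proved that quantum metastable states can be restored after local damage. Their recovery uses a dynamics targeted at the damaged region, and its error is a parameter-dependent power of the non-stationarity, times a factor exponential in the size of that region.

In this work we prove both conjectures of [4] for independent regions with arbitrary landscapes. We bound the recoverable and the permanent parts of the change separately, with optimal exponents, under the natural dynamics of the glass. We are not aware of a published bound of this kind. The worst-case recovery turns out to be parametrically slower than either linear response or a two-state system allows.

## The model and its characterization

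We set $k_B=1$. A region occupies one of finitely many wells $i$ and jumps along links $e$, with rates $k_{ij}$ at the ambient temperature $T_P$. A link is two-way or one-way. One-way links describe reconstructions such as S→D. Wells connected by two-way links form a *basin*.

A treatment is described by a control parameter $u\ge0$, under which the rates become

$$k_{ij}(u)=k_{ij}\,e^{u(\eta_e+z_i)},\qquad 0\le z_i\le W. \tag{1}$$

The number $\eta_e$ is common to both directions of a link. Equation (1) covers both kinds of treatment:

- **Heating.** The rates are $\omega_{ij}e^{-\delta_{ij}/T}$, with $\sum_j\omega_{ij}\le\omega$, and $u=1/T_P-1/T$. The barrier is $\delta_{ij}=\eta_e+z_i$, where $z_i$ is the depth of well $i$ below the highest well of its basin.
- **Pressure.** With barriers linear in the pressure $P$, we have $u=P/T_P$. Now $z_i$ is the volume in excess of the densest well of the basin, and $\eta_e+z_i$ is the shrinkage needed to reach the saddle.

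Barrier heights, the number of wells and the energy released in a reconstruction are all unrestricted. In the S–D picture, $W$ is the asymmetry of a two-state system.

Let $p_i$ be the occupation probabilities just before the treatment. Orient each link as $i\to j$, and denote its forward and backward fluxes by $a_e=p_ik_{ij}$ and $b_e=p_jk_{ji}$. The untreated state is characterized by the *aging rate*

$$\gamma=\sum_e\gamma_e,\qquad \gamma_e=\frac{2(a_e-b_e)^2}{a_e+b_e}. \tag{2}$$

This is the pseudo-entropy production of stochastic thermodynamics [13]. It vanishes in equilibrium, and a one-way link contributes twice its flux.

If the ambient rates obey detailed balance with Boltzmann weights $\pi_i$, the excess free energy in units of $T_P$ is $F=\sum_ip_i\ln(p_i/\pi_i)$. The elementary inequality

$$\ln(1/x)\ge 2(1-x)/(1+x),\qquad 0<x\le1, \tag{3}$$

then gives

$$\gamma\le\sum_e(a_e-b_e)\ln(a_e/b_e)=-\dot F. \tag{4}$$

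The average of $\gamma$ over ages between $0$ and $t_w$ is therefore at most $F_0/t_w$, where $F_0$ is the as-prepared value (compare [11]).

## Treatment protocols

The control $u(s)$ rises monotonically from $0$ to $u_A$ and then falls monotonically to $0$, within a total time $t_d$. The ramps are otherwise arbitrary, and sudden steps are included as limits. The strength of the treatment is $w=u_AW$.

The *equivalent duration* is

$$t^*=\begin{cases}\omega^{-1}(\omega t_d)^{T_A/T_P}&\text{for heating up to }T_A,\\[2pt] t_d\,e^{PV_a/T_P}&\text{for compression up to }P.\end{cases} \tag{5}$$

Here $V_a\ge0$ is an upper bound on the activation shrinkages. For heating we assume $\omega t_d\ge1$ and $T_A\le2T_P$. The first line is the familiar time for crossing, at $T_P$, the demarcation barrier $\delta^*=T_A\ln\omega t_d$ [6].

Only one property of $t^*$ will be used. Put $\kappa_e=\max(1,e^{u_A\eta_e})$. The links can be divided into "low" and "high" ones so that

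$$t_d\kappa_e\le t^*\ \ \text{on low links},\qquad t_d^2\sum_{\rm high}\kappa_e^2(a_e+b_e)\le t^*. \tag{6}$$

For pressure, call every link low. For heating, call a link low if $\eta_e\le\delta^*$. The first condition holds because $e^{u_A\delta^*}=t^*/t_d$. On a high link, $\delta_{ij}\ge\eta_e>\delta^*$ and $1/T_P-2u_A\ge0$, so

$$\kappa_e^2k_{ij}\le\omega_{ij}e^{-(1/T_P-2u_A)\delta^*}=\frac{\omega_{ij}}{\omega}\,\frac{t^*}{t_d^2}.$$

Multiplying by $p_i$ and summing gives the second condition.

The measured property $v_i$, for example the volume, takes values in an interval of length $\Delta v$. We compare the treated region, a time $t$ after the treatment ends, with an untreated twin that has evolved from $p$ for the same time $t$. Let $p'$ be the distribution at the end of the treatment, and let $(Lg)_i=\sum_jk_{ij}(g_j-g_i)$. The *remanence* and its root-mean-square are

$$r(t)=\sum_i(p_i'-p_i)\,g_t(i),\qquad g_t=e^{tL}v,\qquad \bar r(t)^2=\frac1t\int_0^tr(s)^2\,ds. \tag{7}$$

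For a monotonic spring-back, $|r(t)|\le\bar r(t)$.

## Results and discussion

### Evolution of the volume after a treatment

**Result 1.** *For every landscape, initial state and protocol described above,*

$$\frac{\bar r(t)}{\Delta v}\le \sinh w\,\Big(\frac{t^*}{2t}\Big)^{1/2}+\frac32\,e^{w}\,(\gamma t^*)^{1/2}. \tag{8}$$

The first term limits the recoverable change. The second limits any change that persists, so a permanent remanence obeys

$$|r_\infty|\le\tfrac32e^w\,\Delta v\,(\gamma t^*)^{1/2}. \tag{9}$$

A glass can thus be permanently densified only if it was already aging on its own, and Eq. (9) gives the minimum rate of that aging. For a film made of many regions with common bounds $W$ and $\Delta v$, the same inequalities hold for the mean remanence, with $\gamma$ replaced by its mean.

The derivation has four steps. We shift and rescale $v$ so that $|v|\le1$ and $\Delta v=2$. By continuity we may assume that all $p_i>0$. We write $\nabla_eg=g_j-g_i$ and

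$$G(g)=\tfrac12\sum_e(a_e+b_e)(\nabla_eg)^2 .$$

**Step 1: a non-aging copy of the region.** Put $m_e=\min(a_e,b_e)$. Following the Metropolis idea [14], reduce the rates to

$$\tilde k_{ij}(u)=(m_e/p_i)\,e^{u(\eta_e+z_i)}.$$

At $u=0$ this copy is in equilibrium in the state $p$. Subject it to the treatment, and write its distribution as $q_i(s)=p_ie^{-uz_i}\rho_i(s)$. The master equation becomes

$$p_ie^{-uz_i}(\dot\rho_i-\dot u z_i\rho_i)=\sum_{e\ni i}m_ee^{u\eta_e}(\rho_j-\rho_i),\qquad\rho_i(0)=1. \tag{10}$$

The right side is non-positive at the largest $\rho_i$ and non-negative at the smallest. Hence $1\le\rho_i\le e^{uW}$ while $u$ rises, and $e^{-(u_A-u)W}\le\rho_i\le e^w$ while it falls. At all times, therefore,

$$e^{-w}\le\rho_i\le e^w,\qquad q_i\ge e^{-w}p_i. \tag{11}$$

The entropy that the copy produces on link $e$ is

$$S_e=\int_0^{t_d}m_ee^{u\eta_e}(\rho_i-\rho_j)\ln(\rho_i/\rho_j)\,ds.$$

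Differentiating $\sum_iq_i\ln\rho_i$ and using Eq. (10) gives

$$\sum_eS_e=\oint\langle z\rangle_q\,du-\sum_iq_i(t_d)\ln\frac{q_i(t_d)}{p_i}.$$

The last sum is non-negative. By Eq. (11), $\langle z\rangle_q$ stays in a fixed interval of length $W(1-e^{-w})$. Thus

$$\sum_eS_e\le w(1-e^{-w}). \tag{12}$$

**Step 2: the change written into the copy.** The net probability carried across link $e$ is $J_e=\int m_ee^{u\eta_e}(\rho_i-\rho_j)\,ds$. Links with $m_e=0$ carry none and are omitted from this step.

On low links we argue as in thermodynamic speed limits [15]. By Eq. (11), $(\rho_i-\rho_j)^2\le e^w(\rho_i-\rho_j)\ln(\rho_i/\rho_j)$. The Cauchy–Schwarz inequality then gives $J_e^2\le m_e\kappa_et_d\,e^wS_e$. With Eqs. (6) and (12),

$$\sum_{\rm low}J_e^2/m_e\le t^*w(e^w-1)\le2t^*\sinh^2w.$$

On high links, Eq. (11) gives $|J_e|\le2m_e\kappa_et_d\sinh w$. Since $m_e\le(a_e+b_e)/2$, Eq. (6) yields

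$$\sum_{\rm high}J_e^2/m_e\le2t^*\sinh^2w.$$

Adding the two sums, we obtain for any function $g$

$$\Big|\sum_i[q_i(t_d)-p_i]\,g_i\Big|=\Big|\sum_eJ_e\nabla_eg\Big|\le2\sinh w\,[t^*G(g)]^{1/2}. \tag{13}$$

**Step 3: the copy stays close to the real region.** Consider three processes that start from $p$ and undergo the treatment:

- X, the real region;
- Z, the copy;
- Y, which has the real rates on low links and the reduced rates on high links.

On a link with $a_e\ge b_e$ only the forward rate is reduced, by the factor $x=b_e/a_e$. By Eq. (11), $q_ik_{ij}(u)\le e^w\kappa_ea_e$. The case $b_e>a_e$ is symmetric.

Each low link contributes $\int q_ik_{ij}(u)(x\ln x+1-x)\,ds$ to the relative entropy $D(Z\|Y)$ of the path distributions. By Eq. (3), $x\ln x+1-x\le(1-x)^2/(1+x)$. Writing $\gamma_{\rm low}$ and $\gamma_{\rm high}$ for the two parts of the sum in Eq. (2), we get

$$D(Z\|Y)\le\tfrac12e^wt^*\gamma_{\rm low}.$$

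Let $A$ be the time integral, along a path, of the escape rate of X minus that of Y. No rate of X is smaller than the corresponding rate of Y, so the path densities satisfy $\mathcal P_X\ge e^{-A}\mathcal P_Y$. Consequently

$$\min(\mathcal P_X,\mathcal P_Z)\ge\min(\mathcal P_Y,\mathcal P_Z)-A\,\mathcal P_Z .$$

Integrating over paths shows that the total-variation distances obey $d(X,Z)\le d(Y,Z)+\langle A\rangle_Z$. By Cauchy–Schwarz and Eq. (6),

$$\langle A\rangle_Z\le e^wt_d\sum_{\rm high}\kappa_e|a_e-b_e|\le e^w(\gamma_{\rm high}t^*/2)^{1/2}.$$

Pinsker's inequality, $d\le(D/2)^{1/2}$, now gives

$$\sum_i|p_i'-q_i(t_d)|\le e^w\big[(\gamma_{\rm low}t^*)^{1/2}+(2\gamma_{\rm high}t^*)^{1/2}\big]\le\sqrt3\,e^w(\gamma t^*)^{1/2}.$$

Combining this with Eq. (13), and using $|g_t|\le1$, we have

$$|r(t)|\le2\sinh w\,[t^*G(g_t)]^{1/2}+\sqrt3\,e^w(\gamma t^*)^{1/2}. \tag{14}$$

**Step 4: relaxation smooths the observable.** We use a discrete version of the Caccioppoli energy estimate. Collecting the terms of each link gives the identity

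$$\sum_ip_ig_i(Lg)_i=-G(g)+\sum_e(a_e-b_e)\,\frac{g_i+g_j}{2}\,\nabla_eg .$$

For $|g|\le1$, Cauchy–Schwarz bounds the last sum by $[\gamma G(g)]^{1/2}$. Hence

$$G(g_t)\le-\sum_ip_i\,g_t(i)\,(Lg_t)_i+[\gamma G(g_t)]^{1/2}. \tag{15}$$

The first term on the right equals $-\frac12\frac{d}{dt}\sum_ip_ig_t(i)^2$. Put $I^2=\int_0^tG(g_s)\,ds$. Integrating Eq. (15) gives $I^2\le\frac12+(\gamma t)^{1/2}I$, and so

$$I\le2^{-1/2}+(\gamma t)^{1/2}. \tag{16}$$

Take the root-mean-square of Eq. (14) and insert Eq. (16). Since $\sinh w+\frac{\sqrt3}{2}e^w\le\frac32e^w$, Eq. (8) follows. ∎

The same estimate controls the drift of the untreated twin. Its mean changes at the rate $\sum_e(a_e-b_e)\nabla_eg_t$, which is at most $[\gamma G(g_t)]^{1/2}$ in magnitude. Its total drift is therefore at most $\frac12\Delta v\,[(\gamma t/2)^{1/2}+\gamma t]$.

At fixed $w$, then, **every landscape springs back to its pre-treatment value in the window $t^*\ll t\ll1/\gamma$**, in the mean-square sense of Eq. (7). This establishes the first conjecture of [4] within the model.

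### Recovery probed by the resistance

The resistance of a disordered film is not a sum over its regions. To treat it we need a bound that holds at each instant and for all observables at once. Let $\varepsilon(t)$ be the total-variation distance between the distributions of a treated region and its twin.

**Result 2.** *If the ambient rates obey detailed balance, then for every $t>0$*

$$\varepsilon(t)\le\sinh w\,\Big(\frac{F+\ln2}{2}\Big)^{1/4}\Big(\frac{t^*}{t}\Big)^{1/2}+\frac32\,e^w(\gamma t^*)^{1/2}. \tag{17}$$

The stored free energy enters the first term only through its fourth root.

To derive Eq. (17), we use the thermodynamic uncertainty relation for relaxation [16]. For any initial distribution $n$ and any $|v|\le1$,

$$t\,\Big|\sum_in_i(Lg_t)_i\Big|\le[D(n\|\pi)/2]^{1/2}. \tag{18}$$

We recall its proof. Multiply the forward and backward rates of each link by $1\pm y(a_e-b_e)/(a_e+b_e)$, where the fluxes are those of the relaxing distribution $n(s)$. To first order in $y$, this changes $n(s)$ by $ys\,\dot n(s)$. The Fisher information of the paths with respect to $y$ is $\frac12\int_0^t\gamma\,ds$, which by Eq. (4) is at most $\frac12D(n\|\pi)$. The Cramér–Rao inequality gives Eq. (18).

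Now write $p=\alpha n^++(1-\alpha)n^-$, where $n^\pm$ are the normalized restrictions of $p$ to the wells with $Lg_t\ge0$ and $Lg_t<0$. Then

$$\alpha D(n^+\|\pi)+(1-\alpha)D(n^-\|\pi)\le F+\ln2 .$$

Applying Eq. (18) to both parts and using the concavity of the square root gives

$$\sum_ip_i|(Lg_t)_i|\le t^{-1}[(F+\ln2)/2]^{1/2}.$$

Equation (15) then implies $G(g_t)^{1/2}\le\gamma^{1/2}+t^{-1/2}[(F+\ln2)/2]^{1/4}$. Insert this into Eq. (14). Since $\varepsilon(t)$ is half the maximum of $|r(t)|$ over $|v|\le1$, Eq. (17) follows. ∎

Consider next a resistor network in which each bond conductance $c$ is set by the state of its own region. Suppose that $\ln c$ varies by at most $\Lambda$ among the wells of a region. The static differences between bonds may be arbitrarily large, as they are in hopping. If $\varepsilon$ bounds the distance (17) for every region, the two-terminal resistance $R$ obeys

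$$\big|\langle\ln R\rangle_{\rm treated}-\langle\ln R\rangle_{\rm twin}\big|\le(e^\Lambda-1)\,\varepsilon \tag{19}$$

for a network of any size.

To see this, let $f=-\partial\ln R/\partial\ln c$ be the fraction of the Joule heat released in a given bond. These fractions add up to one. By Kirchhoff's theorem, $1/R=(A_0+A_1c)/(B_0+B_1c)$, with non-negative coefficients that depend on the other bonds. Therefore, unless $f$ vanishes identically,

$$\frac{\partial\ln f}{\partial\ln c}=1-\frac{A_1c}{A_0+A_1c}-\frac{B_1c}{B_0+B_1c}\in[-1,1].$$

As one region runs through its wells, $\ln R$ thus varies by at most $(e^\Lambda-1)f$, where $f$ may be evaluated in any of those wells.

Now interpolate linearly, in all regions at once, between the twin and the treated distributions. Each bond contributes at most $\varepsilon(e^\Lambda-1)\langle f\rangle$ to the derivative of $\langle\ln R\rangle$. Summing over bonds gives Eq. (19).

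### Comparison with pressure-induced densification

Heat and pressure enter Eq. (8) only through $w$ and $t^*$. The same law therefore constrains both, which accounts for the similarity noted in [4].

The permanent change is guaranteed to be below $\frac32e^w\sqrt{x}\,\Delta v$ whenever $\gamma t^*\le x$. By Eq. (5), this condition reads

$$T_A-T_P\le T_P\,\frac{\ln(x/\gamma t_d)}{\ln\omega t_d}\qquad\text{or}\qquad P\le\frac{T_P}{V_a}\ln\frac{x}{\gamma t_d}. \tag{20}$$

This is an elastic limit that depends on the duration of the treatment, as in the second conjecture of [4]. It also depends on the history of the sample, through $\gamma$.

The two agents differ in how time enters. Under pressure, the recoverable term is a function of $t/t_d$, as in simple aging. Under heating it is a function of $t/t_d^{T_A/T_P}$.

### A ratchet picture that attains the bounds

One might expect a faster decay than Eq. (8) requires. In linear response about equilibrium, a mode of rate $\lambda$ retains the fraction $(1-e^{-\lambda t_d})e^{-\lambda t}\le t_d/t$ of its amplitude. An example is the tail of the law $\ln(1+t_d/t)$ [7].

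A two-state system in equilibrium also recovers faster, even after a large rectangular heat pulse. Put $\theta=T_P/T_A$. By Hölder's inequality, its relaxation rates at the two temperatures obey $\lambda_A\le(2\omega)^{1-\theta}\lambda_P^\theta$. Hence

$$|r(t)|\le\Delta v\,\lambda_At_d\,e^{-\lambda_Pt}\le\Delta v\,(t^*/t)^\theta .$$

Neither of these faster laws holds for general landscapes.

**Result 3.** *Fix a rectangular heat pulse with $T_P<T_A\le2T_P$, and let $0<W<\delta^*$. There is a constant $\ell>0$, given in Eq. (21), such that for all sufficiently small $t^*/t$ and $\gamma_0t^*$:*

*(a) some region in equilibrium has $\bar r(t)\ge0.29\,\ell\,\Delta v\,(t^*/t)^{1/2}$;*

*(b) some region with $\gamma\le\gamma_0$ has a time-independent remanence with $|r|\ge0.22\,\ell\,\Delta v\,(\gamma_0t^*)^{1/2}$.*

Among regions with $\gamma\le\gamma_0$, the worst-case remanence therefore equals $\Delta v\,[(t^*/t)^{1/2}+(\gamma_0t^*)^{1/2}]$ up to factors that depend only on the pulse and on $W$.

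The construction uses the known mechanism of thermal ratchets [17]. Take a chain of wells, with $z=W$ on even sites and $z=0$ on odd sites. From an even site, the barrier is $\delta^*$ to the right and $\delta^*-d$ to the left, where $0<d\le\delta^*-W$.

Choose the prefactors $\omega_{ij}=k\,e^{\delta_{ij}/T_P}$, with $k=1/(2t^*)$. Each is at most $\omega/2$, as required. At $T_P$ the region performs a simple random walk, with rate $k$ in each direction.

Put $\xi=e^{-u_Ad}$. During the pulse the rates, in units of $1/(2t_d)$, are:

| Starting site | To the right | To the left |
|---|---|---|
| even | $1$ | $\xi$ |
| odd | $\xi e^{-w}$ | $e^{-w}$ |

On an infinite chain, the occupation $n$ of the odd sites obeys

$$\dot n=\frac{1+\xi}{2t_d}\,\big[1-n-e^{-w}n\big].$$

The mean velocity is $\dot n\,(1-\xi)/(1+\xi)$. Starting from $n=\frac12$, the pulse produces the mean displacement

$$\ell=\tfrac12\tanh\frac w2\,\tanh\frac{u_Ad}{2}\,\Big[1-e^{-(1+\xi)(1+e^{-w})/2}\Big]. \tag{21}$$

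We cut the chain in two ways, with $N$ even and large.

- **Chain (a)** has sites $1,\dots,N$ and reflecting ends, with $p_i=1/N$ and $v_i=\cos[\pi(i-\frac12)/N]$.
- **Chain (b)** has sites $0,\dots,N$ and one-way links into both ends, with $p_i=(2/N)\sin^2(\pi i/N)$ and $v_i=1-2i/N$. The ends play the role of reconstructed states, one spongy and one dense.

In both chains $\Delta v\le2$ and $p_i\le2/N$. The first and second derivatives of $v$ are $O(N^{-1})$ and $O(N^{-2})$.

No escape rate during the pulse exceeds $1/t_d$, so the number of jumps is dominated by a Poisson variable of mean one. A walker that starts $j$ sites from an end is affected by that end only if it attempts at least $j$ jumps. The ends therefore change $r(0)$ by $O(N^{-2})$.

The even and the odd sites each contribute $-1/N+O(N^{-2})$ to $\sum_ip_iv'(i)$. A Taylor expansion of $v$ then gives

$$r(0)=-2\ell/N+O(N^{-2}). \tag{22}$$

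In chain (a), $\gamma=0$, and $v$ is a relaxation mode with rate $\lambda=4k\sin^2(\pi/2N)$. Thus $r(s)=r(0)e^{-\lambda s}$. Choose $N\simeq\pi(t/2t^*)^{1/2}$, so that $\lambda t\to1$. Then

$$\bar r(t)\simeq\frac{2\ell}{\pi}\,(1-e^{-2})^{1/2}\Big(\frac{t^*}{t}\Big)^{1/2}>0.59\,\ell\,\Big(\frac{t^*}{t}\Big)^{1/2}.$$

In chain (b), $Lv=0$, so $r(t)=r(0)$ at all times. Since $\gamma_e\le4(\sqrt{a_e}-\sqrt{b_e})^2$,

$$\gamma\le16k\sin^2(\pi/2N)\le\frac{2\pi^2}{N^2t^*}.$$

Choose the smallest even $N$ for which the right side is at most $\gamma_0$. Equation (22) then gives $|r|\simeq(\sqrt2\,\ell/\pi)(\gamma_0t^*)^{1/2}$, and $\sqrt2/\pi>0.45$. ∎

The origin of the square roots is now visible. The pulse shifts the region by a fraction of a step along a collective coordinate. Ambient diffusion spreads it over $(t/t^*)^{1/2}$ steps, and the remanence is the ratio of the two.

The condition $T_A\le2T_P$ cannot be relaxed. Take a single occupied well with a one-way exit of prefactor $\omega$ and ambient rate $1/t$. It has $\gamma=2/t$, and $\bar r(t)$ is of order $\Delta v\,(t^*/t)^\theta$. This violates Eq. (8) at large $t$ if $\theta<\frac12$.

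### Implications for indium-oxide films

All the treatments reported in [4,5] satisfy $T_A<2T_P$. For an illustrative $W=0.1$ eV and $T_A=356$ K one finds $w\approx0.7$, so the coefficients in Eq. (8) are of order unity.

The table evaluates Eq. (5) for several published runs. It uses the nominal dwell-times and $\omega=10^{12}\,\mathrm s^{-1}$, with $T_P=295$ K for [4] and 298 K for [5].

| Run | $T_A$ (K) | $t_d$ | $t^*$ |
|---|---|---|---|
| [4], Fig. 2a | 357 | 1100 s | 18 days |
| [4], Fig. 2b | 355 | 13,000 s | 9 months |
| [4], Fig. 8 | 373 | 300 s | 23 days |
| [4], Fig. 6 | 393 | 50 h | $3\times10^3$ years |
| [5], test cycle | 325 | 1 h | 1 day |

The recoveries in Figs. 8 and 6 of [4] were followed for 68 hours and about 6 days, both less than $t^*$. A fully reversible two-state system with barrier near $\delta^*$ holds its change for a time of order $t^*$. A plateau extrapolated from such a record therefore does not by itself establish reconstruction.

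The milder cycle of [5] would reach $t\gg t^*$ within a few weeks. In that regime, a remanence exceeding the first term of Eq. (8) would give a lower bound on the aging rate of the untreated film.

For a 24-hour treatment, the limit in Eq. (20) shifts by 7.6 K for each factor of $e$ in $\gamma$. This is the scale of the history-dependent thresholds of 5–20 K reported in [4]. It is not a derivation of those values, since $\gamma$ was not measured.

## Summary

We have shown that the remanence of a treated glass is limited by two square-root terms. One decays as $(t^*/t)^{1/2}$ and enforces the spring-back. The other, $(\gamma t^*)^{1/2}$, ties permanent densification to the aging of the untreated material and yields a time-dependent elastic limit. Both apply to heat and to pressure, and neither exponent can be improved. Under detailed balance they also bound the resistance of a network of any size.

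The results assume independent regions and Arrhenius rates. The numerical constants and the growth with $w$ are not claimed to be optimal. The bounds do not determine the sign of the density change or the stretched-exponential shape seen at $t<t^*$. Measuring the recovery beyond $t^*$, for samples of different ages, would test the model. In a well-aged film, a tail slower than $t^{-T_P/T_A}$ would point to structure beyond two-state systems.
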